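\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\on}{\operatorname}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Wedges and the algebra of an orbifold diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baur, Pasquali and Velasco that the frozen Jacobian
algebra of a Grassmannian orbifold diagram is the endomorphism algebra of the module determined
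by its labels. Starting from the axioms for strands, we match a basis of paths with a basis of
homomorphisms. The proof uses neither skew group algebras nor Morita theory. It also does not
assume the Baur--King--Marsh theorem for Postnikov diagrams, which it reproves along the way.
\end{abstract}

\section{Introduction}

This article concerns the algebras of \emph{orbifold diagrams}, the quotients of rotationally
symmetric Postnikov diagrams introduced by Baur, Pasquali and Velasco~\cite{BPV23}. Postnikov
diagrams~\cite{Pos06} describe clusters of Pl\"ucker coordinates~\cite{Sco06}, and
Jensen, King and Su~\cite{JKS16} attached a module to each such coordinate. Baur, King and Marsh
showed that the dimer algebra of a diagram is the endomorphism algebra of the sum of the
modules in its cluster~\cite[Theorem~10.3]{BKM16}. The main result
of~\cite{BPV23}, Theorem~6.23 there, is the counterpart for a Grassmannian orbifold diagram $\OO$:
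its frozen Jacobian algebra $A(\OO)$ is isomorphic to $\on{End}_{B_G}(T_\OO)$, for an explicit
module $T_\OO$ over an explicit algebra $B_G$.

The proof in~\cite{BPV23} links two substantial theorems by a chain of Morita equivalences. One is
the description of skew group algebras of Jacobian algebras by Giovannini and
Pasquali~\cite[Theorem~3.20]{GP19}. The other is the theorem of Baur, King and Marsh, whose proof
constructs minimal paths by a local analysis of strands and then obtains their uniqueness by
adapting arguments of Bocklandt~\cite{Boc12}. That approach was extended to all connected diagrams by
Pressland~\cite[Proposition~2.11]{Pre22}, and the later treatments~\cite{CKP24,BS23} build on it.

Our proof uses neither theorem and has two steps. First we work on the Postnikov diagram
covering $\OO$. Given two vertices $u\neq v$ of its quiver, we form a small graph out of the arrows at $u$,
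whose vertices turn out to be the possible first steps of a minimal path to $v$.
This graph lies in a circle and has Euler characteristic~$1$, so it is non-empty and connected.
Non-emptiness gives the existence of minimal paths, and connectedness gives their uniqueness, in a single induction
(Proposition~\ref{prop:paths}). Secondly, if the rotation fixes a vertex, we replace that vertex by a cycle
of invertible arrows. The action becomes free, and lifting paths gives a basis of $A(\OO)$.
In Theorem~\ref{thm:main} we see that this basis is sent to a basis of $\on{End}_{B_G}(T_\OO)$.

Several ingredients are borrowed. The wedges of Section~\ref{sec:wedges} are due to Muller and
Speyer, and Lemma~\ref{lem:count}(1) and~(2) are versions of their identities
in~\cite[Section~5]{MS17}; we include a proof. On the boundary, wedges give the weights
of~\cite[Section~4]{BKM16}, and the maps we attach to arrows are those of~\cite{BKM16}.
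The closest work is that of \c{C}anak\c{c}\i, King and Pressland~\cite[Sections~6 and~7]{CKP24}, who use
wedges to identify the projective modules of the dimer algebra, with the description of its paths as an input.
Here that description is deduced from the wedges. The induction follows the pattern of Newman's
lemma~\cite{New42}, our small graph is a descending link in the sense of~\cite{BB97}, and
prolonging minimal paths is a device familiar from~\cite{Bro12,Pre22}. The second step uses the
standard ideas of covering theory~\cite{BG82} and the splitting of a fixed vertex by characters,
as in~\cite{RR85}. None of these results is needed to check the proofs below.

\subsection*{Conventions}
Algebras are over $\C$ and act on the left. Both paths and maps are composed from right to left.
An arrow $a$ goes from $a^-$ to $a^+$. We write $[S]$ for $1$ if the statement $S$ is true and for $0$ otherwise.

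\section{Orbifold diagrams and their quivers with potentials}\label{sec:setup}

This section recalls the objects of~\cite{BPV23}, described by way of the covering diagram.

\begin{defin}
Let $0<k<n$, and mark points on the boundary of a disk, numbered clockwise by $\Z/n$.
A \emph{Postnikov diagram of type $(k,n)$} consists of oriented \emph{strands} $\gamma_i$, $i\in\Z/n$,
subject to the following conditions, in which the marked points count as crossings.
\begin{enumerate}
\item[(P1)] The strand $\gamma_i$ is a simple curve through the interior from $i$ to $i+k$.
Crossings are transverse double points and are finite in number.
\item[(P2)] Each strand is crossed from its left and from its right in turn.
\item[(P3)] Two strands with two crossings in common pass through them in opposite orders.
\end{enumerate}
\end{defin}

Throughout, $\OO$ is a reduced Grassmannian orbifold diagram of order $d\geq2$ and type $(k,n)$ whose
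cover $\PP=\on{sym}_d(\OO)$ is a Postnikov diagram, as in~\cite[Section~6]{BPV23}. All we use is
that $\PP$ satisfies (P1)--(P3), that it is invariant under the clockwise rotation $g$ by $2\pi/d$, and that
$\OO=\PP/G$ for $G=\langle g\rangle$. The centre of the disk lies on no strand, and $g$ adds $n_0=n/d$ to each
marked point.

\begin{rmk}
The definition in~\cite{BPV23} also lets a strand form an empty loop. Such a loop has a single corner, so it
cannot surround the centre, and it would descend to a removable loop of $\OO$. Since $\OO$ is reduced, $\PP$ has none.
\end{rmk}

We need some elementary planar facts, for which see~\cite[Sections~2 and~3]{BKM16}. The union of the
strands is connected, since $\gamma_i$ meets $\gamma_{i+1}$. Hence the \emph{regions} it cuts out are disks,
and each boundary arc lies in a \emph{boundary region} of its own. We write $m$ for the
boundary region between the points $m$ and $m+1$. A \emph{segment} is a piece of strand between consecutive
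crossings. By (P2), each segment separates a \emph{cyclical} region, whose sides form an oriented cycle,
from an \emph{alternating} region, whose sides alternate in direction. The boundary regions are alternating.

\begin{defin}
The quiver $Q$ of $\PP$ has the alternating regions as vertices and the crossings as arrows. The strands arrive at a
crossing $a$ along $a^-$ and leave it along $a^+$. An arrow is \emph{internal} if it is not a marked point.
The corners of a cyclical region form a \emph{fundamental cycle} $c$, with $\on{sgn}(c)=1$ if it is
counterclockwise and $\on{sgn}(c)=-1$ otherwise. The \emph{label} of a vertex $u$ is the $k$-subset
$I_u=\{i\mid u\text{ lies to the left of }\gamma_i\}$.
\end{defin}

The fundamental cycles bound the $2$-cells of a cell decomposition of the disk with $1$-skeleton $Q$.
Deleting an arrow $b$ from a fundamental cycle leaves a \emph{return path} from $b^+$ to $b^-$.
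Every arrow has a return path, and an internal arrow has two, $r_b$ and $r'_b$.

We have $I_{gu}=I_u+n_0$. The group $G$ acts freely on the crossings and on all regions except the
central one, which is not a boundary region. The vertices, arrows and fundamental cycles of $Q/G$ are given by the alternating regions,
crossings and cyclical regions of $\OO$.

\begin{defin}\label{def:QP}
The quiver with potential $(Q_\OO,W_\OO)$ is defined as follows.
\begin{itemize}
\item Suppose that the central region is cyclical, and let $c$ be its fundamental cycle in $Q/G$. Then $Q_\OO=Q/G$ and
\[
W_\OO=\tfrac1d\on{sgn}(c)\,c^d+\sum_{c'\neq c}\on{sgn}(c')\,c'.
\]
\item Suppose that the central region is a vertex $o$. Let $c^{(1)},\dots,c^{(r)}$ be the fundamental cycles of
$Q/G$ through $o$; each visits $o$ once (see Lemma~\ref{lem:count}). To obtain $Q_\OO$ from $Q/G$,
replace $o$ by vertices $v_1,\dots,v_d$ and each arrow $\alpha$ at $o$ by copies $\alpha_i$ at $v_i$.
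Let $c_i^{(j)}$ be the copy of $c^{(j)}$ through $v_i$, and let $\zeta$ be a primitive $d$-th root of unity. Then
\[
W_\OO=\sum_{c\not\ni o}\on{sgn}(c)\,c+\sum_{j<r}\on{sgn}(c^{(j)})\sum_{i=1}^d c_i^{(j)}
+\on{sgn}(c^{(r)})\sum_{i=1}^d\zeta^i c_i^{(r)}.
\]
\end{itemize}
Let $\mathcal R\subseteq\C Q_\OO$ be the ideal generated by the cyclic derivatives of $W_\OO$ with respect to the
arrows coming from internal arrows of $Q$. The algebra $A(\OO)$ is the quotient of the completed path algebra of $Q_\OO$
by the closure of $\mathcal R$.
\end{defin}

\section{Wedges on Postnikov diagrams}\label{sec:wedges}

The symmetry of $\PP$ plays no part in this section or the next.

Let $a$ be an arrow of $Q$. Follow each of the two strands through $a$ from its starting point until it
reaches $a$. If $a$ is a marked point, one of these two curves is constant. By (P1) and (P3), the
two curves together form a simple arc between distinct marked points.

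\begin{defin}
The \emph{wedge} $U_a$ is the side of this arc containing $a^-$. We denote the curve with $U_a$ on its
left by $\lambda_a$ and the curve with $U_a$ on its right by $\rho_a$; a constant curve takes the name that is left over.
For a vertex $v$, put $\mu_v(a)=[v\subseteq U_a]$. For a path $p$, let $\mu_v(p)$ be the sum of $\mu_v$ over its arrows.
An arrow or path is \emph{$v$-free} if $\mu_v$ vanishes on it.
\end{defin}

Among the regions with a corner at $a$, only $a^-$ lies in $U_a$; see Figure~\ref{fig:wedge}. In particular
\begin{equation}\label{eq:ends}
\mu_{a^-}(a)=1,\qquad \mu_{a^+}(a)=0,
\end{equation}
so $Q$ has no loops. Let $\on{Out}(u)$ be the set of all arrows starting at $u$, and let $\on{In}(u)$ be
the set of \emph{internal} arrows ending at $u$.

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\fill[black!20] (-2.4,-1.2) rectangle (0,0);
\fill[black!8] (-2.4,0) rectangle (2.6,1.2);
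\draw[->,thick] (-2.4,0)--(4.2,0);
\draw[->,thick] (0,-1.2)--(0,1.2);
\draw[->,thick] (2.6,1.2)--(2.6,-1.2);
\fill (0,0) circle (1.6pt) node[below right]{$b$};
\fill (2.6,0) circle (1.6pt) node[below right]{$a$};
\node at (1.3,0.7) {$u$};
\node at (1.3,-0.2) {$\sigma$};
\node at (1.3,-0.85) {$F$};
\node at (-1.4,0.7) {$U_a$};
\node at (-1.4,-0.7) {$U_b$};
\node[left] at (-2.4,0) {$\rho_b$};
\node[below] at (0,-1.2) {$\lambda_b$};
\node[above] at (2.6,1.2) {$\rho_a$};
\end{tikzpicture}
\caption{A segment $\sigma$ with the alternating region $u$ on its left. Here $\lambda_a=\rho_b+\sigma$.}
\label{fig:wedge}
\end{figure}

\begin{lemma}\label{lem:count}
Let $v$ be a vertex of $Q$.
\begin{enumerate}
\item Every fundamental cycle $c$ has $\mu_v(c)=1$.
\item For every vertex $u\neq v$,
\[
\#\{a\in\on{Out}(u)\mid\mu_v(a)=0\}-\#\{b\in\on{In}(u)\mid\mu_v(b)=1\}=1.
\]
\item Every non-trivial cycle $c$ has $\mu_v(c)\geq1$. Hence neither a $v$-free path nor a fundamental cycle
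visits a vertex twice.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard regions as $2$-cells and segments as oriented $1$-cells, and work relative to the boundary circle.
Then $\partial U_a=\lambda_a-\rho_a$, and a $2$-chain with zero boundary has the same coefficient on all regions.

Let $\sigma$ be a segment from $b$ to $a$, separating the alternating region $u=b^+=a^-$ from the cyclical region $F$.
The regions $b^-$ and $b^+$ lie on opposite sides of the strand containing $\sigma$. So $\sigma=\lambda_a-\rho_b$ if $u$ is
on the left of $\sigma$, and $\sigma=\rho_a-\lambda_b$ if it is on the right. The contribution of $\sigma$ to $\partial u$ is
therefore
\begin{equation}\label{eq:segment}
\lambda_a-\rho_b\qquad\text{or}\qquad\lambda_b-\rho_a,
\end{equation}
respectively, and its contribution to $\partial F$ is the negative of this.

(1) All sides of $F$ fall under the same case of~\eqref{eq:segment}. Summing over them gives
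$\partial F=-\sum_{a\in c}\partial U_a$, where $c$ is the fundamental cycle of $F$. So $F+\sum_{a\in c}U_a$ has constant
coefficients. Its coefficient on $F$ is $1$, and its coefficient on $v$ is $\mu_v(c)$.

(2) Around $u$ the two cases of~\eqref{eq:segment} alternate. Thus an internal arrow $a$ at $u$ contributes both $\lambda_a$ and
$-\rho_a$ to $\partial u$. An arrow at a marked point contributes only one of its two curves: the non-constant one if
the arrow starts at $u$, and the constant one if it ends at $u$. It follows that
\[
\sum_{a\in\on{Out}(u)}U_a+\sum_{b\in\on{In}(u)}U_b-u
\]
has zero boundary. By~\eqref{eq:ends}, its coefficient on $u$ is $\#\on{Out}(u)-1$. Equating this with its coefficient on $v$
gives the claim.

(3) As a $1$-chain, $c$ is an integer combination of fundamental cycles, because these tile a disk. By~(1), $\mu_v(c)$ is
the sum of the coefficients, whatever $v$ is. We may therefore take $v$ on $c$ and apply~\eqref{eq:ends}.
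\end{proof}

Let $\Gamma_u$ be the graph with vertex set $\on{Out}(u)$ and edge set $\on{In}(u)$, in which $b$ joins the first arrows
of $r_b$ and $r_b'$. These are the two neighbours of $b$ among the corners of $u$. Since incoming and outgoing arrows alternate
around $u$, the graph $\Gamma_u$ is a line if $u$ is a boundary region, and a circle otherwise.

\begin{lemma}\label{lem:link}
Let $u\neq v$. The vertices $a$ of $\Gamma_u$ with $\mu_v(a)=0$ and the edges $b$ with $\mu_v(b)=1$ form a subgraph
$\Gamma_{u,v}$, which is non-empty, connected and not a circle.
\end{lemma}

\begin{proof}
If $\mu_v(b)=1$, then $r_b$ and $r_b'$ are $v$-free by Lemma~\ref{lem:count}(1), so we do have a subgraph. Its Euler characteristic is $1$
by Lemma~\ref{lem:count}(2). A subgraph of a line or circle is either a circle, of Euler characteristic $0$, or a disjoint
union of lines, each contributing~$1$.
\end{proof}

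Finally, we compare wedges with labels. Let $\lambda_a$ start at $i$ and $\rho_a$ at $j$. Passing from $a^-$ to $a^+$, we go from the left to the
right of $\gamma_i$ and from the right to the left of $\gamma_j$, and we cross no other strand. The boundary regions in $U_a$ are $i,i+1,\dots,j-1$.
Hence, for all $m\in\Z/n$,
\begin{equation}\label{eq:labels}
\mu_m(a)-\mu_{m-1}(a)=[m\in I_{a^-}]-[m\in I_{a^+}].
\end{equation}
Moreover the \emph{degree} $\deg a=\sum_{m\in\Z/n}\mu_m(a)$ is positive, because $i\neq j$.

\section{Minimal paths}

Two paths in $Q$ are \emph{equivalent}, written $p\sim q$, if they are related by a sequence of exchanges of subpaths
$r_b\leftrightarrow r_b'$ with $b$ internal. Each $\mu_v$ is constant on equivalence classes, as
$\mu_v(r_b)=1-\mu_v(b)=\mu_v(r'_b)$.

All fundamental cycles based at a given vertex are equivalent, since consecutive ones share an internal arrow at that vertex.
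We write $\omega$ for any of them. If $r$ is a return path of an arrow $a$, then $a\omega\sim ara\sim\omega a$, so $\omega$ commutes with
all paths up to equivalence.

\begin{prop}\label{prop:paths}
For any vertices $u,v$ there is a $v$-free path $p_{vu}$ from $u$ to $v$, and every path $p$ from $u$ to $v$ is equivalent to
$p_{vu}\,\omega^{\mu_v(p)}$. Thus the paths $p_{vu}\,\omega^s$, $s\geq0$, represent each equivalence class of paths from $u$ to $v$ exactly once.
\end{prop}

\begin{proof}
Fix $v$, and say free for $v$-free. We first show that free paths from $u$ to $v$ exist and are all equivalent. We use induction on the
greatest length $\ell(u)$ of a free path starting at $u$, which is finite by Lemma~\ref{lem:count}(3).

If $u=v$, then no free arrow starts at $u$ by~\eqref{eq:ends}, and the trivial path is the only free path. Let $u\neq v$. The free arrows $a$
starting at $u$ are the vertices of $\Gamma_{u,v}$, and they satisfy $\ell(a^+)<\ell(u)$. By induction, the free paths from $u$ to $v$ beginning with $a$ exist and lie in
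a single class $C_a$. Suppose that an edge $b$ of $\Gamma_{u,v}$ joins $a$ and $a'$. Then $r_b$ and $r_b'$ are free paths from $u$ to $b^-$ beginning with $a$ and $a'$.
In particular $\ell(b^-)<\ell(u)$, so there is a free path $q$ from $b^-$ to $v$. Now $qr_b\sim qr_b'$ shows that $C_a=C_{a'}$.
As $\Gamma_{u,v}$ is non-empty and connected, there is exactly one class.

For an arbitrary path $p$ we use induction on its length, the trivial path being free. Write $p=qa$ with $a\colon u\to w$, so that
$p\sim p_{vw}\,a\,\omega^{\mu_v(q)}$. If $a$ is free, then $p_{vw}\,a\sim p_{vu}$. If not, a return path $r$ of $a$ is free. Then
$p_{vw}\sim p_{vu}\,r$, and so $p_{vw}\,a\sim p_{vu}\,\omega$. In both cases $p\sim p_{vu}\,\omega^{\mu_v(p)}$.
The last assertion follows because $\mu_v(p_{vu}\,\omega^s)=s$.
\end{proof}

\begin{lemma}\label{lem:boundary}
For any vertices $u,v$ there is a boundary region $m$ with $\mu_m(p_{vu})=0$.
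\end{lemma}

\begin{proof}
Call a path \emph{minimal} if it is not equivalent to a path of the form $q\omega$. By Proposition~\ref{prop:paths}, a path ending at $v$ is minimal
if and only if it is $v$-free.

Let $p$ be a minimal path from $u$ to $v$, where $u$ is not a boundary region. Some arrow $b$ ending at $u$ is $v$-free: this follows
from~\eqref{eq:ends} if $u=v$, and otherwise from the fact that $\Gamma_{u,v}$ is not the whole circle $\Gamma_u$. So $pb$ is minimal.

Reversing all strands gives a Postnikov diagram of type $(n-k,n)$ with quiver $Q^{\mathrm{op}}$. As $\omega$ commutes with all paths, its minimal paths are the reverses of those of $Q$.
The previous paragraph, applied to this diagram, shows that a minimal path in $Q$ can be prolonged at its \emph{end} to a minimal path, unless it ends at a boundary region.
Minimal paths visit no vertex twice, so after finitely many steps we get a minimal path $q\,p_{vu}$ ending at a boundary region $m$.
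This path is $m$-free, and hence so is $p_{vu}$.
\end{proof}

\section{Identifying the algebra of an orbifold diagram}

We now present $A(\OO)$ by means of a quiver with a free action of $G$, compute the homomorphisms between the modules of~\cite{BPV23}, and compare the two.

\subsection{A free action}

\begin{defin}
If the central region is cyclical, let $\widetilde Q=Q$. If it is a vertex $o$, the $d$ fundamental cycles of $Q$ lying over $c^{(r)}$ divide the arrows at $o$ into $d$ blocks of
$r$ consecutive arrows. Replace $o$ by $d$ vertices, one for each block. This breaks open those $d$ cycles, and we close each of them with a new arrow, denoted by $z$.
The result is $\widetilde Q$. The new vertices carry the label $I_o$, and we set $\mu_m(z)=0$ for all $m$.
\end{defin}

In both cases $G$ acts freely on the vertices of $\widetilde Q$. The arrows $z$ join neighbouring blocks and are rotations of one another, so they form an oriented $d$-cycle.
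The quotient $\overline Q=\widetilde Q/G$ is $Q/G$, with a loop $z$ added at $o$ in the second case.

Return paths in $\widetilde Q$ are taken in the closed-up cycles. Equivalence of paths in $\widetilde Q$ is generated by $r_b\sim r_b'$, for the internal arrows $b$ of $Q$,
and by declaring the cycles $z^d$ trivial. Modulo $z^d$, exactly one power of $z$ leads from any new vertex to any other. So once the endpoints in $\widetilde Q$ are
chosen, a path in $Q$ lifts uniquely modulo $z^d$, and exchanges $r_b\leftrightarrow r_b'$ lift too. Contracting the arrows $z$ is therefore a bijection on classes of paths with given endpoints.
We keep the names $p_{vu}$ and $\omega$ for the lifts. Then Proposition~\ref{prop:paths} and Lemma~\ref{lem:boundary} give, for all vertices $u,v$ of $\widetilde Q$:
\begin{equation}\label{eq:classes}
\begin{gathered}
\text{the classes of paths from $u$ to $v$ are the distinct classes of the $p_{vu}\,\omega^s$, $s\geq0$,}\\
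\text{and $\mu_m(p_{vu})=0$ for some boundary region $m$.}
\end{gathered}
\end{equation}

Let $\overline A$ be the quotient of $\C\overline Q$ by the images of the differences $r_b-r'_b$ and, if $z$ is present, by $z^d-e_o$.

\begin{lemma}\label{lem:presentation}
We have $\overline A\cong\C Q_\OO/\mathcal R$.
\end{lemma}

\begin{proof}
Let $b$ be an internal arrow of $Q$, with image $\beta$ in $Q/G$. If the central region is cyclical, then $\overline Q=Q_\OO$ and $\partial_\beta W_\OO$ is the image of
$\pm(r_b-r'_b)$. Indeed, the central cycle of $Q$ maps to $c^d$, and the $d$ equal terms in a derivative of $c^d$ cancel the factor $1/d$.

In the other case there is an isomorphism $\C\overline Q/(z^d-e_o)\to\C Q_\OO$ given by
\[
e_o\mapsto\sum_i e_{v_i},\qquad z\mapsto\sum_i\zeta^ie_{v_i},\qquad \alpha\mapsto\sum_i\alpha_i
\]
for the arrows $\alpha\ne z$ at $o$, and fixing the other vertices and arrows. Its inverse sends $e_{v_i}$ to the idempotent
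$\varepsilon_i=\frac1d\sum_{l=0}^{d-1}\zeta^{-il}z^l$, and $\alpha_i$ to $\varepsilon_i\alpha$ or $\alpha\varepsilon_i$ according to its direction.
It takes $c^{(j)}$ to $\sum_ic_i^{(j)}$ for $j<r$, and it takes $c^{(r)}$ with $z$ inserted to $\sum_i\zeta^ic_i^{(r)}$. So if $\beta$ is not incident with $o$, then
$\partial_\beta W_\OO$ is the image of $\pm(r_b-r_b')$. If $\beta$ is incident with $o$, the derivatives $\partial_{\beta_i}W_\OO$ are the products of that image with the $e_{v_i}$,
on the side where it meets $o$. They add up to the image, and so generate the same ideal.
\end{proof}

\begin{ex}
Take $(k,n)=(2,4)$, $d=2$ and the diagram with central label $\{1,3\}$. Then $\overline Q$ has arrows $\alpha\colon u\to o$ and $\beta\colon o\to w$, two boundary arrows
$\gamma,\delta\colon w\to u$, and the loop $z$. The relations of $\overline A$ are $z^2=e_o$, $\gamma\beta=\delta\beta z$ and $\alpha\gamma=z\alpha\delta$.
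Splitting $o$ according to the eigenvalues of $z$ gives the relations $\gamma\beta_i=(-1)^i\delta\beta_i$ and $\alpha_i\gamma=(-1)^i\alpha_i\delta$ of $A(\OO)$, for $i=1,2$.
\end{ex}

\subsection{Homomorphisms of $B_G$-modules}

Consider the quiver with vertices $\Z/n_0$ and arrows $x_i\colon i-1\to i$ and $y_i\colon i\to i-1$. Put $x=\sum x_i$ and $y=\sum y_i$. The algebra $B_G$ is its completed path
algebra modulo the relations $xy=yx$ and $x^k=y^{n-k}$.

\begin{defin}
For a $k$-subset $I$ of $\Z/n$, let $L_{[I]}$ be the free $\C[[t]]$-module with basis $\mathbf 1_m$, $m\in\Z/n$. It is a $B_G$-module, with $\C[[t]]$-linear action given by
\[
e_i\mathbf 1_m=[m\equiv i \bmod n_0]\,\mathbf 1_m,\qquad
x\mathbf 1_{m-1}=t^{[m\notin I]}\mathbf 1_m,\qquad
y\mathbf 1_m=t^{[m\in I]}\mathbf 1_{m-1}.
\]
The shift $\theta\colon\mathbf 1_m\mapsto\mathbf 1_{m+n_0}$ is an isomorphism $L_{[I]}\to L_{[I+n_0]}$, and $\theta^d=1$. We let $T_\OO$ be the direct sum of the $L_{[I]}$,
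where $I$ runs over representatives of the labels of $\PP$ modulo translation by $n_0$.
\end{defin}

These are the modules of~\cite[Definitions~6.11 and~6.21]{BPV23}, where $\mathbf 1_{i+ln_0}$ is written $\mathbf 1_i^l$, with $l\in\Z/d$.
Since $xy$ acts as $t$, the homomorphisms between them are the $\C[[t]]$-linear maps commuting with $x$, $y$ and the $e_i$.
Let $D(I,J)$ be the space of homomorphisms $L_{[I]}\to L_{[J]}$ that are \emph{diagonal}, that is, of the form $\mathbf 1_m\mapsto h_m\mathbf 1_m$ with $h_m\in\C[[t]]$.
For a diagonal map, commuting with $x$ and commuting with $y$ both amount to
\begin{equation}\label{eq:diagonal}
h_m=t^{[m\in I]-[m\in J]}\,h_{m-1}\qquad\text{for all }m.
\end{equation}

\begin{lemma}\label{lem:hom}
We have $\on{Hom}_{B_G}(L_{[I]},L_{[J]})=\bigoplus_{l\in\Z/d}\theta^{-l}D(I,J+ln_0)$.
\end{lemma}

\begin{proof}
A $\C[[t]]$-linear map commuting with the $e_i$ is uniquely a sum of maps $f_l$, $l\in\Z/d$, with $f_l(\mathbf 1_m)\in\C[[t]]\mathbf 1_{m-ln_0}$.
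Since $x$ and $y$ shift all indices by $1$ and $-1$, the sum commutes with them exactly when each $f_l$ does, that is, when $\theta^lf_l\in D(I,J+ln_0)$ for all $l$.
\end{proof}

For a path $p$ from $u$ to $v$ in $\widetilde Q$, define the $\C[[t]]$-linear map
\[
f_p\colon L_{[I_u]}\to L_{[I_v]},\qquad \mathbf 1_m\mapsto t^{\mu_m(p)}\mathbf 1_m.
\]
It depends only on the class of $p$, and we have $f_{qp}=f_qf_p$, $f_\omega=t$ and $f_{gp}\,\theta=\theta f_p$.

\begin{lemma}\label{lem:generator}
Each $f_p$ is a homomorphism, and $D(I_u,I_v)$ is freely generated over $\C[[t]]$ by $f_{p_{vu}}$. Distinct vertices of $Q$ have distinct labels.
\end{lemma}

\begin{proof}
Each $f_p$ satisfies~\eqref{eq:diagonal}, by~\eqref{eq:labels}. Also by~\eqref{eq:diagonal}, an element of $D(I_u,I_v)$ is determined by any one of its entries.
By~\eqref{eq:classes}, some entry of $f_{p_{vu}}$ is $1$, so this map is a free generator. If $u,v$ are vertices of $Q$ with $I_u=I_v$, then all entries of $f_{p_{vu}}$ agree, so they are all $1$.
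Then $p_{vu}$ has degree $0$, so it is trivial and $u=v$.
\end{proof}

\subsection{The endomorphism algebra of $T_\OO$}

\begin{thm}[{\cite[Theorem~6.23]{BPV23}}]\label{thm:main}
Let $\OO$ be a reduced Grassmannian orbifold diagram whose cover is a Postnikov diagram. Then $A(\OO)\cong\on{End}_{B_G}(T_\OO)$.
\end{thm}

\begin{proof}
Place a copy of $L_{[I_u]}$ at each vertex $u$ of $\widetilde Q$, and identify the copy at $u$ with the copy at $gu$ by $\theta$.
This is consistent because $G$ acts freely and $\theta^d=1$. We obtain one module $L_{\bar u}$ for each vertex $\bar u$ of $\overline Q$.
These vertices are the $G$-orbits of vertices of $Q$, which have distinct labels, so $T_\OO=\bigoplus_{\bar u}L_{\bar u}$.
As $f_{gp}\,\theta=\theta f_p$, we can send a path in $\overline Q$ to $f_p$, for any lift $p$. This respects products and the relations, so it defines an algebra homomorphism
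\[
\Phi\colon\overline A\to\on{End}_{B_G}(T_\OO).
\]

Fix vertices $\bar u,\bar v$ of $\overline Q$ and a lift $u$ of $\bar u$, and let $v$ run over the $d$ lifts of $\bar v$.
The relations of $\overline A$ are differences of paths, so $e_{\bar v}\overline Ae_{\bar u}$ has as a basis the classes of paths from $\bar u$ to $\bar v$ under the corresponding exchanges.
Since the action is free, each path starting at $\bar u$ has a unique lift starting at $u$, and the exchanges lift as well.
By~\eqref{eq:classes} on the left, and by Lemmas~\ref{lem:hom} and~\ref{lem:generator} on the right,
\[
e_{\bar v}\overline Ae_{\bar u}=\bigoplus_v\bigoplus_{s\geq0}\C\,p_{vu}\,\omega^s,
\qquad\qquad
\on{Hom}_{B_G}(L_{\bar u},L_{\bar v})=\bigoplus_v\prod_{s\geq0}\C\,t^sf_{p_{vu}},
\]
and $\Phi$ sends $p_{vu}\,\omega^s$ to $t^sf_{p_{vu}}$.

It remains to complete. The degree of arrows is $G$-invariant, so it grades $\C\overline Q$, with $\deg z=0$, and $\C Q_\OO$, with $\deg\alpha_i=\deg\alpha$.
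The relations are homogeneous, and the isomorphism of Lemma~\ref{lem:presentation} is graded. All arrows of $Q_\OO$ have positive degree, so $A(\OO)$ is the product of the graded pieces of $\overline A$.
Since $\deg(p_{vu}\,\omega^s)=\deg p_{vu}+ns$, passing from $\overline A$ to $A(\OO)$ just replaces $\bigoplus_s$ by $\prod_s$ above.
Hence $\Phi$ extends by continuity to an isomorphism $A(\OO)\to\on{End}_{B_G}(T_\OO)$.
\end{proof}

\begin{rmk}
The argument works for every choice of $\zeta$ and of the distinguished cycle $c^{(r)}$. With $G$ trivial and $\widetilde Q=Q$, it proves the completed form of~\cite[Theorem~10.3]{BKM16}.
The fact that $T_\OO$ is cluster-tilting is separate from the theorem and was not used; for this, see~\cite[Remark~6.24]{BPV23}.
\end{rmk}

\end{document}
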